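# An Effros–Handelman–Shen theorem for refinement monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Goodearl call a refinement monoid *tame* if it is a direct limit of finitely generated refinement monoids. They characterized tameness among stably finite conical monoids, and posed two problems: to characterize it in general, and to decide when an extension of tame monoids is tame. We solve both. A refinement monoid is tame if and only if it is unperforated and pseudo-cancellative, and idempotents lift modulo its o-ideals. In particular, tameness is a first-order property and is preserved by arbitrary products.

## 1. Introduction

All monoids are commutative. A *refinement monoid* is one in which $a_1+a_2=b_1+b_2$ implies that there are $r_{ij}$ with $a_i=r_{i1}+r_{i2}$ and $b_j=r_{1j}+r_{2j}$. We write $x\le y$ if $x+z=y$ for some $z$, and
$$x\ll y\quad\text{if}\quad x+y\le y .$$

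### Previous results

Ara and Goodearl [AG] found several necessary conditions for tameness. Using the theorem of Grillet [Gr] and Effros–Handelman–Shen [EHS], they proved that a *stably finite conical* refinement monoid is tame if and only if it is unperforated and cancellative [AG, Theorem 2.14].

Outside that case, tameness has been proved for particular classes:

- distributive semilattices (Pudlák [Pu]);
- regular conical refinement monoids (Pardo–Wehrung [PW]);
- graph monoids [AG, Theorem 3.1];
- primely generated conical refinement monoids (Ara–Pardo [AP]).

Recently Ara, Bosa, Cantier, Pardo and Vilalta [ABCPV] described the sequential limits along "free-injective" maps. These limits are all primely generated. I know of no earlier axiomatic characterization of tameness in general.

### New results

Consider the following axioms.

- **(U)** If $na\le nb$ with $n\ge1$, then $a\le b$.
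- **(P)** If $a+c\le b+c$, then $a\le b+x$ for some $x\ll c$.
- **(I)** If $2a=a+b$, then $a=b+e$ for some idempotent $e$.

Axiom (U) is unperforation. Axiom (P) is pseudo-cancellation, studied by Tarski [Ta] and Wehrung [We]. Axiom (I) is Brookfield's midseparativity [B1].

An *absorption monoid* is a monoid presented by a finite set $X$ of generators and finitely many relations $h+w=h$, where $h\in X\cup\{0\}$ and $w$ is a word in $X$.

**Theorem A.** *For any refinement monoid $M$, the following are equivalent.*

1. *$M$ is tame.*
2. *$M$ satisfies* (U), (P) *and* (I).
3. *$M$ satisfies* (U) *and* (P), *and idempotents lift modulo every o-ideal of $M$.*
4. *The inclusion of each finitely generated submonoid of $M$ factors through an absorption monoid.*

*None of the three axioms in* (2) *can be omitted.*

This solves [AG, Problem 5.1]. In a stably finite conical monoid, (P) is equivalent to cancellation, which implies (I). So [AG, Theorem 2.14] is a special case.

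The next theorem solves [AG, Problem 5.2].

**Theorem B.** *Let $J$ be an o-ideal of a refinement monoid $M$, and let bars denote images in $M/J$. Then $M$ is tame if and only if $J$ and $M/J$ are tame and the following hold for all $a,b,c\in M$.*

- **(E1)** *If $\bar a$ is idempotent, then $\bar a=\bar e$ for some idempotent $e\le a$.*
- **(E2)** *If $\bar a\ll\bar c$, then $\bar a=\bar x$ for some $x\ll c$.*
- **(E3)** *If $a,b\in J$ and $a+c\le b+c$, then $a\le b+x$ for some $x\ll c$.*

*None of* (E1)–(E3) *can be omitted.*

**Corollary C.**

1. *The class of tame refinement monoids is first-order axiomatizable, but not finitely axiomatizable. It is closed under arbitrary direct products and ultraproducts.*
2. *Every finitely generated monoid $F$ has a homomorphism to a finitely generated refinement monoid through which all homomorphisms from $F$ to tame refinement monoids factor.*
3. *The underlying monoid of every cardinal algebra in Tarski's sense is tame.*

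The necessity of the axioms is essentially due to Brookfield [B1, B2]. The main new implication is (2)⇒(4). Its proof first reduces arbitrary relations to relations $u+x=u$, by a variant of the induction in [EHS]. It then subdivides the generators until these relations follow from ones in which $u$ is a single generator or $0$. Subdividing to simplify one relation can spoil another, and Lemma 5 overcomes this difficulty. None of the tameness theorems listed above is used.

## 2. Preliminaries

Write $x\equiv y$ if $x\le y\le x$, and put $S(c)=\{s: c+s=c\}$.

An *o-ideal* is a submonoid $K$ such that $x\le y\in K$ implies $x\in K$. The quotient $M/K$ identifies $x$ and $y$ when $x+k=y+k'$ for some $k,k'\in K$. Thus $\bar x\le\bar y$ if and only if $x\le y+k$ for some $k\in K$.

Refinement extends to sums of any positive finite length. It implies *Riesz decomposition*: if $x\le\sum y_i$, then $x=\sum x_i$ with $x_i\le y_i$.

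We use the following elementary facts without comment.

- $x\ll c$ if and only if $x\le s$ for some $s\in S(c)$. The elements $x\ll c$ form an o-ideal, and they satisfy $x\le c$.
- If $c\le c'$, then $S(c)\subseteq S(c')$. Hence $x'\le x\ll c\le c'$ implies $x'\ll c'$, and $\ll$ is transitive.
- If $e$ is idempotent, then $e\le y$ if and only if $y+e=y$, and $x\le e$ if and only if $x\ll e$. Idempotents $e\equiv f$ are equal.
- If $a\ll a$, then $a\equiv e$ for an idempotent $e$. Indeed, if $2a+z=a$, take $e=a+z$.

A monoid is *separative* if $2a=a+b=2b$ implies $a=b$. Applying this to $c$ and $c+s$ gives $S(2c)=S(c)$. So in a separative monoid, for all $n\ge1$,
$$S(nc)=S(c),\qquad\text{and}\qquad x\ll nc\ \Rightarrow\ x\ll c. \tag{2.1}$$

An element $p$ is *prime* if $p\le x+y$ implies $p\le x$ or $p\le y$. A monoid is *primely generated* if every element is a sum of primes.

The proofs of the equivalences in Theorems A and B use these published results.

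- **(F1)** Finitely generated refinement monoids are primely generated, and primely generated refinement monoids are unperforated [B2, Corollaries 6.8 and 5.11].
- **(F2)** Unperforated refinement monoids are separative ([Ch, Theorem 1]; see [AG, §1.1]).
- **(F3)** A monoid is a tame refinement monoid if and only if the inclusion of each finitely generated submonoid factors through a finitely generated refinement monoid. Tameness passes to o-ideals and to quotients by o-ideals [AG, Theorem 2.6, Proposition 2.5].
- **(F4)** Every congruence on a finitely generated monoid is finitely generated [Ré].
- **(F5)** If $J$ is an o-ideal of a refinement monoid $M$, and $J$ and $M/J$ are separative, then $M$ is separative [AGOP, §4].

We also need three auxiliary conditions.

- **(C)** If $a+c=b+c$, then $a+s=b+t$ for some $s,t\in S(c)$.
- **(L)** For each o-ideal $K$, every idempotent of $M/K$ is the image of an idempotent of $M$.
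- **(I′)** If $2a\le a+b$, then $e\le a\le e+b$ for some idempotent $e$.

**Lemma 1.** *Let $M$ be a refinement monoid.*

(a) (I) *implies separativity and* (L).

(b) *Assume* (P). *If $x\ll c_1+\dots+c_m$, then $x=x_1+\dots+x_m$ with $x_i\ll c_i$.*

(c) (P) *and separativity imply* (C).

(d) (P) *and* (L) *imply* (I′).

(e) (I′) *and separativity imply* (I).

(f) *Assume* (P) *and* (I′), *and let $h=p_1+\dots+p_m$. Then $h\equiv q_1+\dots+q_m$, where $q_i$ is an idempotent with $q_i\le p_i$ if $p_i\ll h$, and $q_i=p_i$ otherwise.*

*Proof.* (a) Suppose $2a=a+b=2b$. Then $a=b+e$ and $b=a+f$ for idempotents $e,f$. Since $e\le a\le b$, we get $a=b+e=b$.

For (L), suppose $2a+k=a+k'$ with $k,k'\in K$. Then $2(a+k)=(a+k)+k'$. Hence $a+k=k'+e$ for an idempotent $e$, and $\bar a=\bar e$.

(b) It suffices to treat $m=2$. From $x+c_1+c_2\le c_1+c_2$ we get $x+c_1\le c_1+y_2$ with $y_2\ll c_2$. Then $x\le y_1+y_2$ with $y_1\ll c_1$. Apply Riesz decomposition.

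(c) Refining $a+c=b+c$ gives
$$a=d+a',\qquad b=d+b',\qquad c=a'+c'=b'+c'. \tag{2.2}$$
In particular $a',b'\le c$ and $a'+c=a'+b'+c'=b'+c$. By (P), $a'+s=b'+t$ for some $s\in M$ and $t\in S(c)$. Then $a'+c+s=b'+c=a'+c$, so $s\in S(a'+c)\subseteq S(2c)=S(c)$. Adding $d$ gives $a+s=b+t$.

(d) Let $2a\le a+b$. By (P) and decomposition, $a=a_1+a_2$ with $a_1\ll a$ and $a_2\le b$. By (b), $a_1=y+z$ with $y\ll a_1$ and $z\ll a_2$. Thus $2a_1\le a_1+z$.

Modulo $K=\{k:k\ll a_2\}$ we therefore have $\bar a_1\ll\bar a_1$. By (L), $\bar a_1\equiv\bar e$ for an idempotent $e\in M$. So $e\le a_1+k$ and $a_1\le e+k'$ with $k,k'\ll a_2$. Hence
$$e\le a\le e+k'+a_2\le e+a_2\le e+b.$$

(e) Let $2a=a+b$. Take $e$ from (I′) and write $b+e=a+z$. Then $2a+z=a+b+e=2a$. By (2.1), $z\in S(a)$, so $b+e=a$.

(f) We replace the summands one at a time. Suppose $h\equiv a+b$ and $a\ll h$. By (b), $a=y+z$ with $y\ll a$ and $z\ll b$. Then $2a\le a+z$, so $e\le a\le e+z$ for an idempotent $e$. Therefore $e+b\le a+b\le e+z+b\le e+b$, and $h\equiv e+b$. ∎

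By Lemma 1 and (F2), conditions (2) and (3) of Theorem A are equivalent, and they imply (C) and (I′).

## 3. Necessity of the axioms

**Lemma 2.** *Every primely generated refinement monoid satisfies* (U), (P) *and* (I).

*Proof.* By (F1), (U) holds. It suffices to prove (P) and (L).

The elements $c$ for which (P) holds for all $a,b$ form a submonoid, since summands can be removed one at a time. So let $c$ be prime. Enlarging $a$, we may assume $a+c=b+c$. Take a refinement (2.2). If $c\le c'$, then $a'\ll c$ and $a\le b+a'$. Otherwise $c\le b'$, so $a'\le b'$ and $a\le b$. This proves (P).

Let $\bar a$ be idempotent in $M/K$. Discarding the prime summands that lie in $K$, we may assume $a=\sum p_i$ with primes $p_i\notin K$. We have $2a\le a+k$ for some $k\in K$, so $a\le k+x$ with $x\ll a$. By primeness, $p_i\le x$ for each $i$. Hence every $p_i\ll a$, and so $a\ll a$. Take an idempotent $e\equiv a$. Then $\bar e=\bar a$. ∎

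Refinement, (P), (I), and (U) for each fixed $n$ can all be written in the form
$$\forall\vec x\ \big(\text{finitely many equations}\ \Rightarrow\ \exists\vec y\ \text{finitely many equations}\big). \tag{3.1}$$
Such sentences pass to direct limits. So (F1) and Lemma 2 prove (1)⇒(2) in Theorem A.

## 4. Sufficiency of the axioms

### 4.1. Absorption monoids

The following confluence argument is modelled on the one for graph monoids in [AMP].

**Lemma 3.** *Every absorption monoid is a refinement monoid.*

*Proof.* In the free monoid on the generators, write $u\to u+w$ whenever $h+w=h$ is a defining relation and $h\le u$. Let $\to^*$ be the reflexive transitive closure of $\to$.

This relation is translation invariant. So if $u\to^*u+s$ and $u\to^*u+t$, then $u+s+t$ is a common descendant of $u+s$ and $u+t$. It follows that having a common descendant is a congruence. It is therefore the congruence generated by the defining relations.

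Since $h$ is a generator or $0$, the inequality $h\le u_1+u_2$ implies $h\le u_1$ or $h\le u_2$. By induction, each descendant of $u_1+u_2$ has the form $u_1'+u_2'$ with $u_i\to^*u_i'$.

Thus if $u_1+u_2$ and $v_1+v_2$ are congruent, there are descendants with $u_1'+u_2'=v_1'+v_2'$ in the free monoid. Refine this equation there and pass to the quotient. ∎

Together with (F3), this proves (4)⇒(1). It remains to prove (2)⇒(4). **For the rest of this section, $M$ is a refinement monoid satisfying (U), (P) and (I).**

### 4.2. Reduction to relations $u+x=u$

Let $\phi:F\to M$ be a homomorphism, with $F$ finitely generated and free. Let $\approx_\phi$ be the congruence on $F$ generated by all pairs $(u+x,u)$ such that $\phi(u+x)=\phi(u)$.

A *factorization* of $\phi$ is an expression $\phi=\phi'\sigma$ with $\sigma:F\to F'$ and $\phi':F'\to M$, where $F'$ is finitely generated and free. In that situation $u\approx_\phi v$ implies $\sigma u\approx_{\phi'}\sigma v$.

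**Lemma 4.** *If $\phi(u)=\phi(v)$, there is a factorization with $\sigma u\approx_{\phi'}\sigma v$.*

*Proof.* We may assume $u\neq v$. Let $n$ be the largest absolute value of a coordinate of the integer vector $u-v$, and let $k$ be the number of coordinates attaining it. We use lexicographic induction on $(n,k)$.

Write $u=u_0+w$ and $v=v_0+w$, where $u_0$ and $v_0$ have disjoint supports. By (C), $\phi(u_0)+s=\phi(v_0)+t$ for some $s,t\in S(\phi(w))$. Adjoin new free generators $\mathbf s,\mathbf t$ with images $s,t$. Then $w+\mathbf s\approx w\approx w+\mathbf t$, so it suffices to treat the pair $(u_0+\mathbf s,\ v_0+\mathbf t)$. This replacement preserves $n$, and also preserves $k$ if $n\ge2$. We may therefore assume
$$u=\sum_i n_i\mathbf a_i,\qquad v=\sum_j m_j\mathbf b_j,$$
where both sums are nonempty, all the generators are distinct, and all the coefficients are positive.

If $n=1$, take a refinement $(r_{ij})$ of $\sum\phi(\mathbf a_i)=\sum\phi(\mathbf b_j)$. Introduce generators $\mathbf r_{ij}$ with images $r_{ij}$. Put $\sigma\mathbf a_i=\sum_j\mathbf r_{ij}$ and $\sigma\mathbf b_j=\sum_i\mathbf r_{ij}$, and keep the other generators. Then $\sigma u=\sigma v$.

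If $n\ge2$, we may assume by symmetry that $n_1=n$. Then $n\phi(\mathbf a_1)\le n\sum_j\phi(\mathbf b_j)$. By (U) and decomposition,
$$\phi(\mathbf a_1)=\sum_jc_j,\qquad \phi(\mathbf b_j)=c_j+d_j$$
for some $c_j,d_j\in M$. Introduce generators $\mathbf c_j,\mathbf d_j$ with these images. Put $\sigma\mathbf a_1=\sum_j\mathbf c_j$ and $\sigma\mathbf b_j=\mathbf c_j+\mathbf d_j$, and keep the other generators. Then
$$\sigma u-\sigma v=\sum_j(n-m_j)\mathbf c_j+\sum_{i>1}n_i\mathbf a_i-\sum_jm_j\mathbf d_j .$$
Since $0\le n-m_j<n$, the pair $(n,k)$ has decreased, and the induction hypothesis applies. ∎

### 4.3. Subdivision

Let $W$ be the free monoid on symbols $[p]$, for $p\in M$. Define $\pi:W\to M$ by $\pi[p]=p$. The generator $[0]$ is different from the empty word $0$. We call $p$ a *letter* of $w$ if $[p]$ occurs in $w$. For $D\subseteq M$, let $W_D$ consist of the words whose letters lie in $D$.

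Write
$$v\prec w\quad\text{if every letter $p$ of $v$ satisfies $p\ll q$ for some letter $q$ of $w$.}$$
Lemma 1(b) says:

$(*)$ If $w\ne0$ and $y\ll\pi(w)$, then $y$ is a nonempty sum of elements $y_k$ with $[y_k]\prec w$.

**Lemma 5.** *Let $D\subseteq M$ be finite. Let $u,x\in W_D$ with $u\ne0$ and $\pi(x)\ll\pi(u)$. Then there is a homomorphism $\sigma:W_D\to W$ such that:*

(a) *$\sigma[r]\ne0$ and $\pi\sigma[r]=r$ for all $r\in D$;*

(b) *$v\prec w$ implies $\sigma v\prec\sigma w$, for all $v,w\in W_D$;*

(c) *$\sigma x\prec\sigma u$.*

*Proof.* Write $u=\sum_{i=1}^m[p_i]$, and put
$$h=\pi(u),\qquad L=\{r\in D:r\ll h\}.$$
Choose $q_1,\dots,q_m$ as in Lemma 1(f), and put
$$\tilde u=\sum_i[q_i],\qquad E=\{q_i:p_i\in L\}.$$
Then $\pi(\tilde u)\equiv h$, and $E$ consists of idempotents.

We shall construct nonempty words $\sigma[r]$, for $r\in L$, such that:

(i) $\pi\sigma[r]=r$ and $\sigma[r]\prec\tilde u$;

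(ii) every $e\in E$ with $e\le r$ is a letter of $\sigma[r]$;

(iii) $\sigma[r]\prec\sigma[r']$ whenever $r'\in L$ and $r\ll r'$.

The relation "$r=r'$ or $r\ll r'$" is a preorder on the finite set $L$. We treat its equivalence classes from the top down. Let $C$ be a class, and assume that all strictly higher classes have been treated. Fix $r_0\in C$, and put
$$T=\{r'\in L\setminus C:r_0\ll r'\},\qquad E_C=\{e\in E:e\le r_0\}.$$
Every $r\in C$ satisfies $r\equiv r_0$, so these sets do not depend on $r_0$. The words $\sigma[r']$ for $r'\in T$ are already defined.

Call $y\in M$ *good* if $[y]\prec\tilde u$ and $[y]\prec\sigma[r']$ for all $r'\in T$. We make three observations.

- If $y$ is good and $y'\le y$, then $y'$ is good.
- Each $e\in E_C$ is good. Indeed $e\ll e$, and $e$ is a letter of $\tilde u$. For $r'\in T$ we have $e\le r_0\le r'$, so $e$ is a letter of $\sigma[r']$ by (ii).
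- The element $r_0$ is a nonempty sum $\sum_ky_k$ of good elements. Indeed, $r_0\ll\pi(w)$ for each of the finitely many nonempty words $w=\tilde u$ and $w=\sigma[r']$, $r'\in T$. Apply $(*)$ for each such $w$ in turn, to all the summands obtained so far. Further splitting preserves the conditions already achieved.

*Case 1: $r_0\not\ll r_0$.* Then $C=\{r_0\}$. Put
$$\sigma[r_0]=\sum_k[y_k]+\sum_{e\in E_C}[e].$$
Since $r_0+e=r_0$ for $e\in E_C$, this word has image $r_0$. All its letters are good, and (i)–(iii) follow.

*Case 2: $r_0\ll r_0$.* Then $y_k\ll r_0$ for all $k$. Lemma 1(f) gives idempotents $f_k\le y_k$ with $\sum_kf_k\equiv r_0$. For each $r\in C$, write $r=\sum_kz_{r,k}$ with $z_{r,k}\le f_k$, and put
$$\sigma[r]=\sum_k[z_{r,k}]+\sum_k[f_k]+\sum_{e\in E_C}[e].$$
The idempotents $f_k$ and $e$ lie below $r$, so this word has image $r$. All its letters are good. This gives (i), (ii), and (iii) for $r'\notin C$. For $r'\in C$, (iii) holds because $z_{r,k}\ll f_k$, $f_k\ll f_k$ and $e\ll e$, and all the $f_k$ and all $e\in E_C$ are letters of $\sigma[r']$.

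This completes the construction on $L$. Put $\sigma[r]=[r]$ for $r\in D\setminus L$. Then (a) holds.

For (b), it suffices to show that $\sigma[r]\prec\sigma[r']$ whenever $r\ll r'$ in $D$. If $r'\in L$, then $r\in L$ and (iii) applies. If $r'\notin L$, then $\sigma[r']=[r']$, and every letter $y$ of $\sigma[r]$ satisfies $y\le r\ll r'$.

For (c), all letters of $x$ lie in $L$, so $\sigma x\prec\tilde u$ by (i). Each $q_i$ is a letter of $\sigma[p_i]$: this holds by (ii) if $p_i\in L$, and trivially otherwise. Hence $\sigma x\prec\sigma u$. ∎

**Lemma 6.** *Let $\phi:F\to M$ be a homomorphism, with $F$ finitely generated and free. For $1\le k\le m$, let $u_k,x_k\in F$ satisfy $u_k\ne0$ and $\phi(x_k)\ll\phi(u_k)$. Then there is a homomorphism $\tau:F\to W$ with $\pi\tau=\phi$ and $\tau x_k\prec\tau u_k$ for all $k$.*

*Proof.* Put $\tau_0\mathbf a=[\phi(\mathbf a)]$ for each generator $\mathbf a$. Given $\tau_{k-1}$, choose a finite $D$ with $\tau_{k-1}(F)\subseteq W_D$. Apply Lemma 5 to $\tau_{k-1}u_k$ and $\tau_{k-1}x_k$, and put $\tau_k=\sigma\tau_{k-1}$.

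By (a), $\pi\tau_k=\phi$ and nonzero words stay nonzero. By (c), the $k$-th requirement holds. By (b), the earlier requirements are preserved. Take $\tau=\tau_m$. ∎

### 4.4. From $\prec$ to equations

Let $\sim$ be the congruence on $W$ generated by the *basic pairs*. These are the pairs $(h+w,h)$ such that $h$ is a generator or the empty word, and $\pi(h+w)=\pi(h)$.

The use of a refinement matrix in the next proof resembles an argument of Dobbertin; see [AP, §2].

**Lemma 7.** *If $u\neq0$, $x\prec u$ and $\pi(u+x)=\pi(u)$, then $u+x\sim u$.*

*Proof.* Write $u=\sum_{i=1}^n[p_i]$. Since $x\prec u$, we can write $x=\sum_i\xi_i$ with possibly empty words $\xi_i$ satisfying $\pi(\xi_i)\ll p_i$.

Apply (C) $n$ times to $\pi(x)+\sum p_i=0+\sum p_i$. This gives $s_i,t_i\in S(p_i)$ with
$$\sum_i\big(\pi(\xi_i)+s_i\big)=\sum_jt_j .$$
Choose a refinement $(r_{ij})$, so that $\pi(\xi_i)+s_i=\sum_jr_{ij}$ and $t_j=\sum_ir_{ij}$. Put $\rho_i=\sum_j[r_{ij}]$.

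We have $p_i+\pi(\rho_i)=p_i+\pi(\xi_i)\le p_i$. Choose $z_i$ with $p_i+\pi(\xi_i)+z_i=p_i$. The basic pairs then give
$$[p_i]+\xi_i+[z_i]\sim[p_i]\sim[p_i]+\rho_i+[z_i].$$
Hence
$$[p_i]+\xi_i\sim[p_i]+\rho_i+[z_i]+\xi_i\sim[p_i]+\rho_i .$$
Summing over $i$ and regrouping by columns, we obtain
$$u+x\sim\sum_j\Big([p_j]+\sum_i[r_{ij}]\Big)\sim\sum_j[p_j]=u,$$
because $p_j+t_j=p_j$. ∎

### 4.5. Proof of (2)⇒(4)

Let $M'\subseteq M$ be a finitely generated submonoid. Choose $\phi:F\to M$ with image $M'$, where $F$ is finitely generated and free. By (F4), the congruence $\ker\phi$ is generated by finitely many pairs $(v_l,w_l)$.

Applying Lemma 4 to these pairs in turn gives a factorization $\phi=\phi'\sigma$, with $\sigma:F\to F'$, such that $\sigma v_l\approx_{\phi'}\sigma w_l$ for all $l$. These relations are consequences of finitely many pairs $(u_k+x_k,u_k)$ with $\phi'(u_k+x_k)=\phi'(u_k)$.

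Apply Lemma 6 to $\phi'$ and to those pairs with $u_k\ne0$. This gives $\tau:F'\to W$ with $\pi\tau=\phi'$. Then $\tau(u_k+x_k)\sim\tau u_k$ for every $k$. For $u_k\ne0$ this is Lemma 7, and for $u_k=0$ it is a basic pair. Consequently
$$\tau\sigma v_l\sim\tau\sigma w_l\quad\text{for all } l. \tag{4.1}$$

Fix derivations of the relations (4.1) from basic pairs. Let $R$ be the finite set of basic pairs used. Choose a finite $D$ such that $W_D$ contains $\tau\sigma(F)$ and all words in these derivations.

The quotient $N$ of $W_D$ by the congruence generated by $R$ is an absorption monoid. By (4.1), $\tau\sigma$ induces a homomorphism $M'\to N$. The map $\pi$ induces a homomorphism $N\to M$. Their composite is the inclusion, because $\pi\tau\sigma=\phi$. This proves the equivalences in Theorem A. ∎

## 5. Extensions

We prove the equivalence in Theorem B.

**Necessity.** Suppose $M$ is tame. Then $J$ and $M/J$ are tame by (F3), and (E3) is a special case of (P).

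If $\bar a$ is idempotent, then $2a\le a+j$ for some $j\in J$, and (I′) gives (E1).

If $\bar a\ll\bar c$, then $a+c\le j+c$ for some $j\in J$. By (P) and decomposition, $a=j'+x$ with $j'\in J$ and $x\ll c$. This gives (E2).

**Sufficiency.** Suppose $J$ and $M/J$ are tame and (E1)–(E3) hold. Both $J$ and $M/J$ are separative and satisfy (U), (P) and (I′). By (F5), $M$ is separative. We verify (P), (U) and (L) in $M$.

*Axiom* (P). By (P) in $M/J$, (E2) and decomposition,
$$a+c\le b+c\ \Longrightarrow\ a=d+j+x\ \text{ with } d\le b,\ j\in J,\ x\ll c. \tag{5.1}$$
If $b\in J$, then $d+j\in J$, and (E3) applies to $(d+j)+c\le b+c$. So (P) holds whenever $b\in J$.

For general $b$, we may enlarge $a$ so that $a+c=b+c$. Removing the common summand in (2.2), we may also assume $a,b\le c$. Apply (5.1) with $a$ and $b$ interchanged, and write
$$b=d+j+x,\qquad a=d+a',\qquad j\in J,\quad x\ll c .$$
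Then $a'+(d+c)=b+c\le j+(d+c)$. By the case already proved, $a'\le j+y$ with $y\ll d+c\le2c$. By (2.1), $y\ll c$. Finally $a\le d+j+y\le b+y$.

*Axiom* (U). For each $b$, the set $\{y\in J:y\le b\}$ is upward directed. Indeed, suppose $b=y+y'=z+z'$ with $y,z\in J$. Refine this equation so that $y=r_{11}+r_{12}$ and $z=r_{11}+r_{21}$. Then $r_{11}+r_{12}+r_{21}$ lies in the set and dominates $y$ and $z$.

Let $na\le nb$, and suppose first that $a\in J$. Write $na=b_1+\dots+b_n$ with $b_i\le b$. Each $b_i$ lies in $J$, so there is $b^*\in J$ with $b_i\le b^*\le b$ for all $i$. Then $na\le nb^*$ in $J$, and hence $a\le b^*\le b$.

For general $a$ we have $\bar a\le\bar b$. So $a=d+a'$ and $b=d+b'$ with $a'\in J$. By (P) and (2.1), $na'\le nb'+x\le n(b'+x)$ for some $x\ll d$. The first case gives $a'\le b'+x$. Thus $a\le d+b'+x\le b$.

*Condition* (L). Let $K$ be an o-ideal, and let $a$ have idempotent image in $M/K$. Then $2a\le a+k$ for some $k\in K$. By (I′) in $M/J$, there is an idempotent $\varepsilon\in M/J$ with $\varepsilon\le\bar a\le\varepsilon+\bar k$. By decomposition, $\varepsilon$ has a preimage below $a$. By (E1), it has an idempotent preimage $e\le a$.

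We can now write $a=y+j$ with $y\le e+k$ and $j\in J$. Then
$$2j\le2a\le a+k\le j+e+2k .$$
By decomposition, $2j\le j+l$ for some $l\in J$ with $l\le e+2k$. By (I′) in $J$, there is an idempotent $f$ with $f\le j\le f+l$. The idempotent $g=e+f$ satisfies $g\le a\le g+3k$. So $g$ and $a$ have the same image in $M/K$.

By Theorem A, $M$ is tame. ∎

## 6. Independence of the conditions

Let $A$ be a refinement monoid. Let $B$ be a monoid such that $B^*=B\setminus\{0\}$ is a nonempty subsemigroup and every equation $x_1+x_2=y_1+y_2$ in $B^*$ has a refinement in $B^*$. One example is $B=\mathbb Q_{\ge0}$, with $r_{ij}=x_iy_j/(x_1+x_2)$.

The submonoid
$$M(A,B)=\{(0,0)\}\cup(A\times B^*)$$
of $A\times B$ has refinement. Equations with four nonzero terms are refined coordinatewise, and the others are refined trivially. If $A$ is conical, then $J=\{0\}\times B$ is an o-ideal with $J\cong B$ and $M(A,B)/J\cong A$.

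**Example 1: only (U) fails.** For a prime number $p$, let $M_p=M(\mathbb Z/p,\mathbb Q_{\ge0})$. This monoid is cancellative, so it satisfies (P) and (I). It satisfies (U) for every $n$ prime to $p$, since multiplication by $n$ is an automorphism. But $p(0,1)=p(1,1)$, while $(0,1)\not\le(1,1)$.

**Example 2: only (P) fails.** Let $A=\langle\alpha,\beta\mid\alpha+\beta=\alpha\rangle$. Its distinct elements are $0$, $m\beta$ and $m\alpha$ for $m\ge1$. It is an absorption monoid, so it is tame. By inspection, in $A$ each of the equations $2a=a+b$ and $na=nb$ implies $a=b$.

Let $M=M(A,\mathbb Q_{\ge0})$. Then (I) holds with $e=0$. We have $(a,s)\le(b,t)$ if and only if the two elements are equal, or $a\le b$ and $s<t$. This gives (U). However, $x\ll c$ forces $x=0$, and
$$(\beta,1)+(\alpha,1)=(0,1)+(\alpha,1),\qquad(\beta,1)\not\le(0,1).$$
So (P) fails.

**Example 3: only (I) fails.** Let $A=\{0,\infty\}$ and
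$$B=\langle b_1,b_2,\ldots\mid b_k+b_l=b_k\text{ for }k<l\rangle .$$
The nonzero elements of $B$ are the distinct elements $mb_k$ with $m\ge1$, and each of them absorbs $b_l$ for all large $l$. The monoid $B$ is a direct limit of absorption monoids, so it is a tame refinement monoid. Adding $b_l$, with $l$ large, to every entry of a refinement matrix shows that $B^*$ has refinement.

Let $M=M(A,B)$. Adding $(0,b_l)$ moves any element of $A\times B$ into $M$. For large $l$, it leaves a given nonzero element of $M$ unchanged. It follows that the order of $M$ is induced from $A\times B$, and that $M$ inherits (U) and (P) from this tame monoid. But $0$ is the only idempotent of $M$, and
$$2(\infty,b_1)=(\infty,b_1)+(0,b_1).$$
So (I) fails.

These examples prove the last assertion of Theorem A.

For Theorem B, note that in Examples 2 and 3 both $J$ and $M/J$ are tame, while $M$ is not.

- Example 3 satisfies (E2) and (E3), since these follow from (P). So (E1) cannot be omitted.
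- Example 2 satisfies (E1) with $e=0$ and (E3) with $x=0$. So (E2) cannot be omitted.
- The wild refinement monoid $\overline{\mathcal M}$ of [AG, Theorem 4.15] has an o-ideal isomorphic to $\mathbb Z_{\ge0}^2$ with quotient $\mathbb Z_{\ge0}$. It satisfies (E1) and (E2) with $e=x=0$. So (E3) cannot be omitted. ∎

## 7. Proof of Corollary C

(1) By Theorem A, the tame refinement monoids are the models of a set of sentences of the form (3.1). Such sentences pass to products and ultraproducts.

If the class were finitely axiomatizable, then by compactness finitely many of these sentences would axiomatize it. For large $p$, the wild monoid $M_p$ of Example 1 would satisfy them all, a contradiction.

(2) Let $f_i:F\to N_i$ run through a set of representatives for the homomorphisms from $F$ to finitely generated refinement monoids. By (1), $\prod_iN_i$ is tame. By (F3), the map $(f_i):F\to\prod_iN_i$ factors through a homomorphism $\eta:F\to N$, where $N$ is a finitely generated refinement monoid. So every $f_i$ factors through $\eta$. By (F3) again, every homomorphism from $F$ to a tame refinement monoid factors through some $f_i$.

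(3) Tarski [Ta, §§1–2] proves that a cardinal algebra is a refinement monoid satisfying (U) and (P). He also proves that $a+s=a$ implies $\infty s\le a$, where $\infty s=s+s+\cdots$ is idempotent.

If $2a\le a+b$, then (P) gives $a\le b+s$ with $s\in S(a)$. So (I′) holds with $e=\infty s$. By (F2) and Lemma 1(e), (I) holds, and Theorem A applies. ∎

**Remark.** Theorem A also gives new proofs of the tameness theorems of [AP] and [PW], with no conicality hypothesis. For primely generated monoids, use Lemma 2. In a regular monoid every element $c$ satisfies $c\ll c$. So (U) is immediate, and (P) holds with $x=c$. Condition (L) holds because every element is $\equiv$-equivalent to an idempotent.
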